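\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.05in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\let\al\alpha \let\bt\beta \let\ga\gamma \let\la\lambda \let\si\sigma
\let\eps\varepsilon \let\phi\varphi \let\leq\leqslant \let\geq\geqslant
\newcommand{\C}{\mathbb C}\newcommand{\Z}{\mathbb Z}\newcommand{\R}{\mathbb R}
\newcommand{\CO}{\mathcal O}\newcommand{\CD}{\mathcal D}\newcommand{\CH}{\mathcal H}
\newcommand{\X}{\mathfrak X}\newcommand{\sQ}{\mathsf Q}\newcommand{\sP}{\mathsf P}
\newcommand{\bP}{\mathbf P}\newcommand{\bR}{\mathbf R}
\newcommand{\tGa}{\widetilde\Gamma}\newcommand{\tG}{\widetilde G}
\newcommand{\rint}{\int^{\mathrm{reg}}}
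\DeclareMathOperator{\Disc}{Disc}\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\val}{val}\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\pr}{pr}\DeclareMathOperator{\Nm}{N}

\begin{document}

\title[Ramified $p$-adic hypergeometric integrals]
{Ramified $p$-adic hypergeometric integrals, hook formulas and Macdonald polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Master function, hypergeometric integrals, local fields, Gauss sums,
affine Hecke algebra, nonsymmetric Macdonald polynomials, hooks}

\begin{abstract}
We evaluate the local integrals of the master function of an arbitrary simple Lie algebra over
a $p$-adic field, in all dimensions, when the exponent is a tamely ramified even quasi-character.
The integrals are Gauss sums times coefficients of an explicit product of Yang--Baxter elements
of the affine Hecke algebra. They obey a linkage principle, a translation principle, and
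dynamical difference equations. For dominant weights their generating series is a nonsymmetric
Macdonald polynomial, twisted by Gauss sums and multiplied by a series independent of the weight.
We also prove a hook formula for the $p$-adic vertex integrals of extremal weights.
\end{abstract}

\maketitle
{\small\tableofcontents\par}

\section{Introduction}

We evaluate multidimensional hypergeometric integrals over a $p$-adic field $F$. The Lie algebra
$\mathfrak g$ is any simple Lie algebra, the number of integration variables is arbitrary, and
the exponent of the master function is a tamely ramified quasi-character. The answer is written
in terms of Gauss sums and the affine Hecke algebra.

Felder, Smirnov, Tarasov and Varchenko \cite{FSTV} studied the vertex integral of a weight of a
fundamental representation in type $A$. They showed that it differs from a solution of the
dynamical difference equations of \cite{TV} by a product of hook-weights. In that case there is
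only one integration cycle. For a general weight there are many cycles, and one does not expect
a product formula.

Over $F$ there is no cycle to choose. The variables of color $i$ are the roots of a monic
polynomial $P_i\in F[x]$, the exponent $1/\kappa$ becomes a quasi-character $\ga$ of $F^\times$,
and one integrates over the coefficients of the $P_i$. The basic integrals are the local ones,
\[
I_\bt=\int_{P_i\equiv x^{k_i}\bmod \pi}\Phi(P_1,\dots,P_r)\,dP_1\cdots dP_r\,,
\qquad \bt=k_1\al_1+\dots+k_r\al_r\,,
\]
see Section \ref{sec master}. They depend on a weight $\mu$ and on $r$ continuous parameters $y$.
We collect them in a series $Z_\mu=\sum_\bt t^\bt I_\bt\,e^{\mu-\bt}$, where $t^\bt$ is a
normalizing monomial.

Let $n$ be the order of $\ga$ on the units of $F$. It determines an affine Weyl group $W_n$
acting on weights, with its walls and alcoves. Let $A$ be the alcove of $\mu$. Walk from $A$ to
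infinity in an antidominant direction, crossing walls $H_1,H_2,\dots$ of types $s_1,s_2,\dots$
and visiting alcoves $A_1,A_2,\dots$\,. Our main result, Theorem \ref{thm main}, is the formula
\begin{equation}\label{intro}
Z_\mu=\frac1{G(A)}\,\pr\Big(\lim_{L\to\infty}\,[A_L]\,
\big(T_{s_L}+b(y_{H_L})\big)\cdots\big(T_{s_1}+b(y_{H_1})\big)\Big),
\end{equation}
where the limit is taken over alcoves $A_L$ that are translates of $A$.
Here $T_s$ are the generators of the affine Hecke algebra, $b(u)=(1-p^{-1})u/(1-u)$, and $p$ is
the order of the residue field. The map $\pr$ sends an alcove $[B]$ to $G(B)e^\nu$, where $\nu$
is the point of $W_n\mu$ in $\overline B$ and $G(B)$ is an explicit product of Gauss sums.

Neither the affine Weyl group nor the Hecke algebra is visible in the integrals. Formula
\eqref{intro} shows that $I_\bt=0$ unless $\mu-\bt\in W_n\mu$. If $\mu$ lies on no wall, it shows
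that the other integrals depend, up to Gauss sums, only on a pair of alcoves, and that they
satisfy first order difference equations. For the master function of a dominant weight, the
infinite product is a fixed series times a finite product, and the finite product is a
nonsymmetric Macdonald polynomial, see Theorem \ref{thm mac}. In Theorem \ref{thm hook} we
evaluate the vertex integral of every extremal weight. For the Young diagrams of \cite{FSTV} it
equals $\prod_\square\Gamma(h(\square))\Gamma(\ga-h(\square))$, where $\Gamma$ is the gamma
function of $F$ and $h(\square)$ is the hook-weight.

There are three reasons to consider these integrals. First, Lyu and Smirnov \cite{LS} proposed an
arithmetic counterpart of the mirror integrals of Coulomb branches. They treated type $A_1$ over
finite fields by means of the Selberg sums of Evans \cite{E}. Over local fields the Selberg
integral was evaluated by Fu and Zhu \cite{FZ}, and we use their measure. Both results concern
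$\mathfrak{sl}_2$.

Second, Ram and Yip \cite{RY} asked whether alcove walks with folds of both signs reflect the
geometry of groups over two-dimensional local fields; see also \cite{K}. Expanding \eqref{intro}
shows that such walks compute $p$-adic integrals over spaces of polynomials.

Third, character sums of resultants and discriminants are coefficients of Weyl group multiple
Dirichlet series, whose local factors are metaplectic Whittaker functions \cite{CG,P,SW}.
Our integrals have the same twisted multiplicativity and contain the additional parameter
$q=\ga(\pi)$, see Section \ref{sec mds}. Metaplectic analogs of Macdonald polynomials were
constructed algebraically in \cite{SSV}. We do not claim that they coincide with ours.

To prove \eqref{intro} we show that both sides have the same part of rank one for every simple
root, and that what remains has the same symmetry under the simple reflection. The transition
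matrix between the two sides is then triangular and has Weyl-invariant support, so it is the
identity. This strategy is modeled on the theory of multiple Dirichlet series. The symmetry of
the integrals comes from Anderson's method of double integrals \cite{A}. Over $\C$, identities
of this kind are due to Baseilhac, Fateev and Litvinov \cite{BF,FL}. On the other side we use
Lusztig's periodic module \cite{L} and Cherednik's intertwiners \cite{C}. The limit in
\eqref{intro} is a form of the asymptotically free solutions of the quantum affine KZ equations
\cite{MS}. Twisting Hecke modules by Gauss sums is a device from \cite{SSV,BP}.

There is no restriction on $n$ or on the residue characteristic. We assume that $F$ has
characteristic zero and that all quasi-characters are tame and trivial on $-1$. Wild characters
are not treated.

\section{Local integrals}

\subsection{Gamma functions}

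Let $F$ be a non-archimedean local field of characteristic zero, with ring of integers $\CO$,
uniformizer $\pi$ and residue field $\mathbf k$. Denote $p=|\mathbf k|$, a prime power, and
$\tau=1/p$. We normalize $\val\pi=1$ and $\operatorname{vol}\CO=1$. Fix an additive character
$\psi$ that is trivial on $\CO$ and nontrivial on $\pi^{-1}\CO$.

Let $\X$ be the group of quasi-characters of $F^\times$ that are trivial on $1+\pi\CO$ and on
$-1$. We write $\X$ additively and denote the value of $a\in\X$ at $x$ by $[x]^a$. A complex
number $a$ stands for the unramified quasi-character $|x|^a$. The real part is defined by
$|[x]^a|=|x|^{\Re a}$.

For a finite \'etale $F$-algebra $E$, the function $\Gamma_E$ is defined by Tate's functional
equation \cite{T},
\begin{equation}\label{tate}
\int_E\hat f(u)\,[\Nm u]^{a-1}du=\Gamma_E(a)\int_Ef(u)\,[\Nm u]^{-a}du\,,\qquad 0<\Re a<1 .
\end{equation}
Here $f$ is a Schwartz function, and the Fourier transform is taken with respect to
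$\psi(\operatorname{tr}uu')$ and the self-dual measure. We have $\Gamma_E(a)\Gamma_E(1-a)=1$ and
$\Gamma_E(1/2)=1$. Denote $\Gamma=\Gamma_F$ and $\tGa(a)=p\,[\pi]^a\,\Gamma(a)$. Then
\begin{equation}\label{tga}
\tGa(a)=\sum_{x\in\mathbf k^\times}[x]^a\psi(x/\pi)\ \ \text{($a$ ramified)},\qquad
\tGa(a)=\frac{p[\pi]^a-1}{1-[\pi]^a}\ \ \text{($a$ unramified)}.
\end{equation}
For monic polynomials $P,R$, with $P$ separable and prime to $R$, set
\[
[P,R]^a=[\Res(P,R)]^a,\qquad w_a(P)=\Gamma_{F[x]/P}(a)\,[\Disc P]^{a-1/2}.
\]
Thus $w_aw_{1-a}=1$ and $w_{1/2}=1$. The measure $dP$ is the product of the Haar measures of the
coefficients. In terms of the roots, $w_a(P)dP$ is the analog of
$\Gamma(a)^k\prod_{i<j}(x_i-x_j)^{2a}dx$, see \cite{FZ}.

\subsection{Master function}\label{sec master}

Let $\mathfrak g$ be a simple Lie algebra with simple roots $\al_1,\dots,\al_r$, root lattice
$\sQ$, weight lattice $\sP$, Weyl group $W$ and Weyl vector $\rho$. Write
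$(\al,\al)=2d_\al$, with $d_\al=1$ for short roots, and $\al^\vee=\al/d_\al$. Let $\sQ_+$ be the
monoid generated by the simple roots. An index $\al_i$ is abbreviated to $i$.

Fix $\chi\in\X$ of order $n\geq1$ with $[\pi]^\chi=1$. For $\eps>0$ set
\[
\ga=\chi+\eps,\qquad \ga_\al=d_\al\ga,\qquad q=[\pi]^\ga=p^{-\eps}.
\]
Let $z:\sQ\to\X$, $\al\mapsto z_\al$, be a homomorphism. For $\bt=\sum k_i\al_i\in\sQ_+$ and a
tuple $\bP=(P_1,\dots,P_r)$ of monic polynomials of degrees $k_i$, the {\it master function} is
\begin{equation}\label{master}
\Phi(\bP;z)=\prod_iw_{\ga_i}(P_i)\,[P_i(0)]^{z_i+\ga_i-1}\prod_{i<j}[P_i,P_j]^{(\al_i,\al_j)\ga}.
\end{equation}
Let $\CD_k$ be the set of monic polynomials of degree $k$ whose roots have positive valuation.
Define
\[
I_\bt(z)=\int_{\CD_{k_1}\times\dots\times\CD_{k_r}}\Phi(\bP;z)\,d\bP .
\]

The measure $|\Disc P|^{-1/2}dP$ is a finite sum of images of Haar measures on \'etale algebras
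under the characteristic polynomial map. Small negative powers of a nonzero polynomial are
locally integrable. Hence, for small $\eps$, the function $\Phi$ is locally integrable on the set
where all $P_i(0)\ne0$. By Lemma \ref{lem reg} below, $I_\bt(z)$ converges for $\Re z_i\gg0$ and
is a rational function of the numbers $[\pi]^{z_i}$. By Igusa's theorem \cite{I,Lo} it is also
rational in $q$.

Each identity of coefficients in this paper involves finitely many degrees $\bt$. We prove it for
all sufficiently small $\eps$. It then extends to other values of $q$ by analytic continuation.

Let $\zeta:\sQ\to\X$ be unramified. Denote $y^\al=[\pi]^{\zeta_\al}$ and $y_i=y^{\al_i}$.
For $\mu\in\sP$, let $\zeta-\mu\ga$ be the homomorphism $\al\mapsto\zeta_\al-(\mu,\al)\ga$. Define
\begin{equation}\label{Z}
Z_\mu(y)=\sum_{\bt\in\sQ_+}t^\bt I_\bt(\zeta-\mu\ga)\,e^{\mu-\bt},
\qquad t^\bt=\prod_it_i^{k_i},\quad t_i=pq^{d_i}.
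\end{equation}

\subsection{Alcoves}

Let $\ell_\al$ be the least common multiple of $n$ and $d_\al$. A {\it wall}, or an
{\it $\al$-wall}, is a hyperplane in $\sP\otimes\R$ of the form
\[
H=\{x\mid(x,\al)=m\},\qquad \al>0,\quad m\in\ell_\al\Z .
\]
We assign to it the number $y_H=y^\al q^{-m}$. The points with $(x,\al)>m$ are {\it above} $H$.

The reflections $s_H$ in the walls generate the affine Weyl group $W_n=W\ltimes\sQ_n$, where
$\sQ_n$ is spanned by the vectors $\ell_\al\al^\vee$. This group acts simply transitively on the
alcoves. For a point $x$ and an alcove $B$, let $x_B$ be the unique point of $W_nx$ in
$\overline B$. We write $B\preceq C$ if $x_C-x_B\in\R_{\geq0}\sQ_+$ for all $x$.
Denote by $A_\mu$ the alcove containing $\mu-\delta\rho$ for small $\delta>0$.

The facets of alcoves are labeled by the Coxeter generators $s$ of $W_n$. Let $As$ be the
neighbor of $A$ across the facet of type $s$. We write $A<As$ if $As$ is above the common wall.
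Let $\CH$ be the Hecke algebra of $W_n$, with relations $T_s^2=(1-\tau)T_s+\tau$.
The {\it periodic module} \cite{L} is the right $\CH$-module with basis $[A]$ and action
\[
[A]\,T_s=[As]\quad\text{if }A<As,\qquad [A]\,T_s=\tau[As]+(1-\tau)[A]\quad\text{if }A>As .
\]
We allow infinite sums whose support is bounded above.

\subsection{Recurrence relations}

Denote
\[
b(u)=\frac{(1-\tau)u}{1-u}\,,\qquad \theta(u)=\frac{(\tau-u)(1-\tau u)}{(1-u)^2}\,.
\]
Suppose that $A$ is above every wall separating it from $A'$. Take a minimal gallery from $A'$
to $A$, crossing walls $H_1,\dots,H_l$ through facets of types $s_1,\dots,s_l$. Set
\[
Y(A',A)=\big(T_{s_1}+b(y_{H_1})\big)\cdots\big(T_{s_l}+b(y_{H_l})\big).
\]
This product does not depend on the gallery, by the braid relations for intertwiners \cite{C}.

\begin{prop}\label{prop psi}
Fix a regular dominant $\xi\in\sQ_n$. For $0<|q|<1$ the limit
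\[
\Psi_A(y)=\lim_{L\to\infty}\,[A-L\xi]\;Y(A-L\xi,A)=\sum_{B\preceq A}f_{A,B}(y)\,[B]
\]
exists coefficientwise, and $f_{A,A}=1$. The functions $f_{A,B}$ are meromorphic in $q$ and
$y\in\C^r$. Their poles are at most simple and lie on the divisors $y_H=1$ with $A$ above $H$.
We have $\Psi_A(0)=[A]$, and
\begin{equation}\label{rec}
\Psi_{As}=\Psi_A\,\big(T_s+b(y_H)\big)
\end{equation}
whenever $A<As$ with common wall $H$.
\end{prop}

The proposition is proved in Section \ref{sec paths}. For example, let
$\mathfrak g=\mathfrak{sl}_2$, let $A,A',A'',\dots$ be consecutive alcoves in decreasing order,
and let $u=y_H$ for the lower wall $H$ of $A$. Then
\[
\Psi_A=[A]+\frac{(1-\tau)u}{1-u}\,[A']+\frac{(1-\tau)^2q^nu}{(1-q^n)(1-u)}\,[A'']+\dots\,.
\]

\subsection{Gauss sums}

Set $g_m=\sum_{x\in\mathbf k^\times}[x]^{m\chi}\psi(x/\pi)$ for $m>0$, and $g_0=-p$.
Fix an orbit $W_n\mu\subset\sP$. For an alcove $A$ and a root $\al$ of either sign, let
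$m\in\ell_\al\Z$ be the largest element such that $(x,\al)>m$ on $A$. Define
\[
r_\al(A)=(\mu_A,\al)-m\in d_\al\Z\cap[0,\ell_\al],\qquad u_\al(A)=p^{-1/2}g_{r_\al(A)} .
\]
Then $u_{-\al}=u_\al^{-1}$. If $w\in W_n$ has linear part $\bar w$, then
$u_{\bar w\al}(wA)=u_\al(A)$.

Let $d(B,A)$ be the number of walls separating $A$ and $B$, counted with sign $+$ if $A$ is above
the wall and with sign $-$ otherwise. Define a function $G$ on alcoves, up to a common factor, by
\begin{equation}\label{G}
\frac{G(wA)}{G(A)}=p^{\,d(wA,A)/2}\prod_{\al>0,\ \bar w\al<0}u_\al(A),\qquad w\in W_n .
\end{equation}
The exponent of $u_\al$ here is $(\operatorname{sgn}\al-\operatorname{sgn}\bar w\al)/2$.
So the right side is a cocycle, and $G$ exists. Define a linear map by
$\pr\,[B]=G(B)\,e^{\mu_B}$.

\begin{thm}\label{thm main}
For every $\mu\in\sP$ we have $Z_\mu=G(A)^{-1}\pr\Psi_A$, where $A=A_\mu$. That is,
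\begin{equation}\label{mf}
t^\bt I_\bt(\zeta-\mu\ga)=\sum_{B:\ \mu_B=\mu-\bt}\frac{G(B)}{G(A)}\,f_{A,B}(y)
\qquad\text{for all }\bt\in\sQ_+ .
\end{equation}
\end{thm}

For example, let $\mathfrak g=\mathfrak{sl}_3$ and $\bt=\al_1+\al_2$. Suppose that the numbers
$\mu_i=(\mu,\al_i)$ satisfy $1<\mu_i<n$ and $\mu_1+\mu_2=n+1$. Then $B$ is the neighbor of $A$
across the wall $(x,\bt)=n$, and \eqref{mf} reads
\[
g_1^2\int_{\pi\CO\times\pi\CO}[x_1]^{z_1+\ga-1}[x_2]^{z_2+\ga-1}[x_1-x_2]^{-\ga}dx_1dx_2
=\tau\,g_1\,g_{\mu_1}g_{\mu_2}\,b(y_1y_2q^{-n}).
\]
This case can be checked directly: the integral is a geometric series times a Jacobi sum.

Theorem \ref{thm main} is proved in Section \ref{sec proof}. The properties of the integrals
that enter the proof are established in Section \ref{sec refl}.

\section{Reflections}\label{sec refl}

\subsection{Regularized integrals}

Consider tuples $\bP$ of monic polynomials with nonzero constant terms and a fixed vector of
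degrees $\bt$. A {\it Selberg density} is a locally integrable function of the form
\[
\phi(\bP)=\prod_iw_{c_i}(P_i)\,[P_i(0)]^{a_i-1}\prod_{i<j}[P_i,P_j]^{c_{ij}}
\prod_{i,l}[P_i,Q_l]^{c'_{il}} ,
\]
where the exponents are in $\X$ and $Q_l$ are fixed monic polynomials with $Q_l(0)\neq0$.
For a vector of degrees $\si\leq\bt$, set
\begin{align*}
e(\si)&=\sum_i\big(\si_ia_i+\si_i(\si_i-1)c_i\big)+\sum_{i<j}\si_i\si_jc_{ij}\,,\\
e'(\si)&=e(\bt-\si)-e(\bt)-\sum_{i,l}\si_i\deg Q_l\;c'_{il}\,.
\end{align*}
We call $\phi$ {\it nonresonant} if $[\pi]^{e(\si)}\ne1$ and $[\pi]^{e'(\si)}\neq1$ for all
$0<\si\leq\bt$.

Let $\hgt P$ be the sum of $|\val x|$ over the roots $x$ of $P$. The level sets of $\hgt$ are
compact. So for any locally integrable $\phi$ we have a formal series
$\phi^\natural(T)=\int\phi\,\prod_iT_i^{\hgt P_i}d\bP$. Suppose that, with all $T_i$ equal to $T$,
it is a rational function regular at $T=1$. Then we denote its value at $1$ by $\rint\phi$. For
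an integrable $\phi$ this is the usual integral.

\begin{lem}\label{lem reg}
Let $\phi$ be a Selberg density.
\begin{itemize}
\item[(i)] The product of $\phi^\natural$ and
$\prod_{0<\si\leq\bt}(1-[\pi]^{e(\si)}T^\si)(1-[\pi]^{e'(\si)}T^\si)$ is a polynomial in $T$ of
degree at most $C(1+\sum\hgt Q_l)$, where $C$ depends only on $\bt$. It is a Laurent polynomial
in the $[\pi]^{a_i}$. The same holds if we integrate only over roots of valuation $>0$, or only
over roots of valuation $\leq0$. In the first case the factors with $e'$ are not needed, and in
the second case those with $e$ are not needed.
\item[(ii)] If $\phi$ is nonresonant and its variables are divided into two groups $\bP,\bR$,
then $\rint\phi=\rint\big(\rint\phi\,d\bP\big)\,d\bR$.
\item[(iii)] If $\phi$ is nonresonant, $\bt\neq0$, and there are no $Q_l$, then $\rint\phi=0$.
\end{itemize}
\end{lem}

\begin{proof}
Suppose that $\bP=\bP'\bP''$, where every root of $\bP'$ has greater valuation than every root
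of $\bP''$. The Jacobian of multiplication is $\pm\prod\Res(P_i',P_i'')$. We have
$w_c(P'P'')=w_c(P')w_c(P'')[P',P'']^{2c-1}$, and $[P',P'']^c=[P''(0)]^{c\deg P'}$ since $c$ is
tame. Hence $\phi\,d\bP$ is the product of a measure of the same form in $\bP'$ and a measure of
the same form in $\bP''$, the latter with shifted exponents $a_i$.

Take $M\geq\sum\hgt Q_l$. Let $v_1>\dots>v_m$ be the distinct valuations of roots of $\bP$ that
exceed $M$. Put $v_{m+1}=M$ and $\delta_j=v_j-v_{j+1}$. Let $\si^j$ count the roots of valuation
at least $v_j$. Multiplying these roots by $\pi$ increases the gap $\delta_j$ by one, keeps the
other gaps, and multiplies the integrand by $[\pi]^{e(\si^j)}T^{\si^j}$. The valuations less than
$-M$ are treated in the same way, with $e'$ in place of $e$. Summing the geometric series reduces
$\phi^\natural$ to finitely many integrals over compact sets on which all gaps are at most $1$.
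This proves (i).

For (ii), use one variable $T'$ for $\bP$ and one variable $T$ for $\bR$. The exponents $e,e'$ of
the inner integral are among those of $\phi$. By (i), on the set $\hgt\bR=m$ the inner
regularized integral is a fixed finite linear combination of integrals over level sets of
$\hgt\bP$. So its integral over that set is the value at $T'=1$ of the coefficient of $T^m$ in
$\phi^\natural(T',T)$. The function $\phi^\natural$ is regular at $(1,1)$, which gives (ii).

For (iii), replace $|\val x|$ by $|\val x-1|$ in the definition of $\hgt$. The formula obtained
above with $M=1$ shows that the value at $T=1$ does not change. On the other hand, multiplying all
roots by $\pi$ shows that the series is multiplied by $[\pi]^{e(\bt)}\neq1$.
\end{proof}

\begin{lem}\label{lem unif}
Fix $k,N$ and let $\Re\ga>0$ be small. Let $K$ be a compact set of monic polynomials of degree
$k$. Then $\int_K|w_\ga(P)[P,Q]^{-\ga}|\,dP$ is bounded on the set of all monic $Q$ of degree
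$N$. The integral over $K$ of $w_\ga(P)[P,Q]^{-\ga}$ against a bounded function is continuous
in $Q$.
\end{lem}

\begin{proof}
By Section \ref{sec master}, $|\Disc P|^{-1/2}\in L^\varkappa(K)$ for some $\varkappa>1$. For
$u\in\overline F$, let $c\in F$ be a nearest point to $P(0)-P(u)$. Then $c$ can be chosen
independently of $P(0)$, and $|P(u)|\geq|P(0)-c|$. So $\int_K|P(u)|^{-1/2}dP$ is bounded
uniformly in $u$. By H\"older's inequality, the integrands are bounded in $L^{\varkappa'}(K)$
for some $\varkappa'>1$, uniformly in $Q$. Continuity follows from Vitali's theorem.
\end{proof}

\subsection{Dual integrals}

The next lemma is the $p$-adic form of the identity of \cite{BF}. For $k=N-1$ it is the beta
integral of \cite{FZ}.

\begin{lem}\label{lem dual}
Let $Q=Q_1\cdots Q_m$ be monic and separable of degree $N$, and let $0\leq k<N$. Set
$J_k(a)=\int\prod_j[P,Q_j]^{a_j-1}dP$, the integral over all monic $P$ of degree $k$, and
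$a_\infty=N-k-\sum_ja_j\deg Q_j$. If the real parts of $a_1,\dots,a_m,a_\infty$ lie in $(0,1)$,
then
\begin{equation}\label{dual}
J_k(a)=\Gamma(a_\infty)\prod_jw_{a_j}(Q_j)\prod_{j<l}[Q_j,Q_l]^{a_j+a_l-1}\;J_{N-1-k}(1-a),
\end{equation}
and both integrals converge absolutely. If $Q_1=x$, then \eqref{dual} holds for the regularized
integrals whenever $a_1$ is generic and $0<\Re a_j<1$ for $j=2,\dots,m$.
\end{lem}

\begin{proof}
On the algebra $E=F[x]/Q\times F$ consider the bilinear form
\[
\langle(P,c),(R,c')\rangle=\sum_{Q(u)=0}\frac{P(u)R(u)}{Q'(u)}-cc' .
\]
Let $V_k\subset E$ consist of the pairs $(P,c)$ with $\deg P\leq k$ and $c$ the coefficient of
$x^k$ in $P$. The sum $\sum u^j/Q'(u)$ equals $0$ for $j<N-1$ and $1$ for $j=N-1$. Hence
$V_k^\perp=V_{N-1-k}$, the coefficient measure on $E$ is self-dual, and with the coefficient
measures we have
\[
\int_{V_k}f(uv)\,dv=|\Nm u|^{-1}\int_{V_k^\perp}\hat f(u^{-1}v)\,dv,\qquad u\in E^\times .
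\]
Let $\omega_a$ be the quasi-character of $E^\times$ given by $a_j$, composed with the norm, on
$F[x]/Q_j$, and by $a_\infty$ on $F$. Integrate the last identity over $E^\times/F^\times$ against
$\omega_{1-a}(u)\,d^\times u$. We obtain
\[
J_k(a)\int_Ef\,\omega_{-a}\,du=J_{N-1-k}(1-a)\int_E\hat f\,\omega_{a-1}\,du .
\]
All integrals converge absolutely. Indeed, a nonzero element of $V_k$ has at most $k$ zeros,
counting $\infty$, so the components of $E$ in which it vanishes are part of a system of local
coordinates on $\mathbb P(V_k)$.

By \eqref{tate}, the ratio of the two integrals over $E$ is
\[
\Gamma(a_\infty)\,|\Disc Q|^{-1/2}\prod_j\Gamma_{F[x]/Q_j}(a_j)\,[\Res(Q_j,Q')]^{a_j}.
\]
This is the factor in \eqref{dual}. The last statement follows by analytic continuation in
$a_1,\dots,a_m$.
\end{proof}

\subsection{Reflection identity}

In this subsection $\ga$ is any element of $\X$ with small positive real part, and $z\in\X$ is
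generic. For a monic $Q$ of degree $N$ with $Q(0)\ne0$, define
\[
V_k(z;Q)=\rint w_\ga(P)\,[P(0)]^{z+\ga-1}[P,Q]^{-\ga}dP,\qquad \deg P=k .
\]
Define $c_m(z)$ for $m\in\Z$ by $c_0=1$ and
$c_m(z)=\Gamma(z+\ga)\Gamma(-z)\,c_{m-1}(z+\ga)$. Then $c_m(z)c_{-m}(-z)=1$.

\begin{prop}\label{prop refl}
We have $V_k(z;Q)=0$ for $k>N$. For $0\leq k\leq N$,
\begin{equation}\label{refl}
V_k(z;Q)=c_{2k-N}(z)\,[Q(0)]^z\,V_{N-k}(-z;Q).
\end{equation}
\end{prop}

\begin{proof}
By Lemmas \ref{lem reg}(i) and \ref{lem unif}, $V_k$ is continuous in $Q$. So we may assume that
$Q$ is separable. The case $N=0$ is Lemma \ref{lem reg}(iii). For $N\geq1$ and a function $f$ of a
monic polynomial $U$ of degree $N-1$, set
\[
\mathbf Kf=w_{1-\ga}(Q)\rint[U,Q]^{\ga-1}f(U)\,dU .
\]
We claim that
\begin{align}
V_k(z;Q)&=\Gamma(k\ga)\Gamma(z+\ga)\Gamma((N-k)\ga-z)\,[Q(0)]^z\,
\mathbf K\big([U(0)]^{-z-\ga}V_{k-1}(z+\ga;U)\big),\label{R1}\\
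V_k(z;Q)&=\Gamma((N-k)\ga)\,\Gamma(z+k\ga)\,\Gamma(z)^{-1}\,\mathbf K\big(V_k(z-\ga;U)\big),\label{R2}
\end{align}
the first formula for $k\geq1$ and the second for $k<N$.

For \eqref{R1}, let $\deg R=k-1$ and consider
\begin{align*}
\phi_1&=[P(0)]^{z+\ga-1}[P,Q]^{-\ga}[P,R]^{\ga-1},\\
\phi_2&=w_\ga(R)\,[R(0)]^{z+2\ga-1}[R,U]^{-\ga}[U(0)]^{-z-\ga}[U,Q]^{\ga-1}.
\end{align*}
By Lemma \ref{lem dual}, $\int[P,R]^{\ga-1}dR=w_\ga(P)/\Gamma(k\ga)$. Hence
$V_k(z;Q)=\Gamma(k\ga)\rint\phi_1$. The same lemma for the polynomial $xQR$ gives
\[
\rint\phi_1\,dP=\Gamma((N-k)\ga-z)\,\Gamma(z+\ga)\,w_{1-\ga}(Q)\,[Q(0)]^z\rint\phi_2\,dU .
\]
Integrate this over $R$ and exchange the order of integration in $\phi_2$. This gives \eqref{R1}.

For \eqref{R2}, let $\deg R=k$ and consider
\[
\phi_3=w_\ga(P)\,[P(0)]^{z-1}[P,U]^{-\ga}[U,Q]^{\ga-1},\qquad
\phi_4=[P(0)]^{z-1}[P,R]^{\ga-1}[R,Q]^{-\ga}.
\]
Lemma \ref{lem dual} for the polynomials $QP$ and $xR$ gives
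\begin{align*}
\int\phi_3\,dU&=\frac{w_\ga(Q)}{\Gamma((N-k)\ga)}\int\phi_4\,dR,\\
\rint\phi_4\,dP&=\frac{\Gamma(z)}{\Gamma(z+k\ga)}\,w_\ga(R)\,[R(0)]^{z+\ga-1}[R,Q]^{-\ga}.
\end{align*}
These formulas imply \eqref{R2}.

We check that Lemma \ref{lem reg}(ii) applies to the four densities. The functions
$\phi_2,\phi_3$ are locally integrable by Lemma \ref{lem unif}, even with $U$ ranging over all
polynomials. For $\phi_1,\phi_4$, integrate the absolute value over all $R$ by Lemma
\ref{lem dual}, and then use Lemma \ref{lem unif}. The exponents $e,e'$ that do not depend on $z$
have the form $\si(\si+1)/2+j\ga$, with integers $\si\geq1$ and $j$. The only exception is
$e'=\si(\si-1)/2+\si(N-k)\ga$ for $\phi_4$. All of them have positive real part. So the densities
are nonresonant.

Now use induction on $N$. The vanishing for $k>N$ follows from \eqref{R1}. For $1\leq k\leq N$,
the argument of $\mathbf K$ in \eqref{R1} equals $c_{2k-N-1}(z+\ga)V_{N-k}(-z-\ga;U)$. Comparing
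with \eqref{R2} for $V_{N-k}(-z;Q)$, we obtain \eqref{refl}. The case $k=0$ is equivalent to the
case $k=N$.
\end{proof}

Let $I_k(z;Q)$ and $O_k(z;Q)$ be defined as $V_k(z;Q)$, but with the roots of $P$ restricted to
valuations $>0$ and $\leq0$, respectively. The factorization in the proof of Lemma \ref{lem reg}
gives
\begin{equation}\label{IO}
V_k(z;Q)=\sum_{l=0}^kI_l(z;Q)\,O_{k-l}(z+2l\ga;Q).
\end{equation}
For $Q=1$ the left side is $\delta_{k,0}$. So the unitriangular matrices with entries
$I_{k-l}(z+2l\ga;1)$ and $O_{k-l}(z+2l\ga;1)$ are inverse to each other. If $Q\in\CD_N$, then
$O_k(z;Q)=O_k(z-N\ga;1)$. In that case \eqref{IO} can be inverted:
\begin{equation}\label{IV}
I_k(z;Q)=\sum_{l=0}^kV_l(z;Q)\,I_{k-l}\big(z+(2l-N)\ga;1\big).
\end{equation}

\subsection{Poles and symmetry}\label{sec two}

Fix $i$. For $m\in\Z$, denote $z^{(m)}=\zeta_i-m\ga_i$. Define $\varrho(m)$, up to a common
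factor, by
\begin{equation}\label{rho}
\varrho(m)/\varrho(m-1)=\tau\,\tGa(z^{(m-1)})\,\tGa(-z^{(m)}).
\end{equation}
If $c_m$ is defined with $\ga_i$ in place of $\ga$, then
\begin{equation}\label{rhoc}
\varrho(m)/\varrho(j)=t_i^{\,m-j}\,c_{m-j}(z^{(m)}).
\end{equation}
For $\mu\in\sP$ we write $\varrho(\mu)=\varrho((\mu,\al_i^\vee))$.

Consider a family of series $X_\mu=e^\mu+\sum_{\bt>0}X_{\mu,\mu-\bt}\,e^{\mu-\bt}$, $\mu\in\sP$,
with coefficients meromorphic in $y_i\in\C$. We say that it has {\it standard poles} if the
following conditions hold, with $m=(\mu,\al_i^\vee)$.
\begin{itemize}
\item[(a)] $X_\mu=e^\mu$ at $y_i=0$.
\item[(b)] The poles of $X_\mu$ lie at the points $y_H=1$, where
$H=\{(x,\al_i^\vee)=j\}$ is a wall and $j<m$.
\item[(c)] At such a point, $X_\mu-\varrho(m)\varrho(j)^{-1}X_{s_H\mu}$ is regular.
\end{itemize}
Let $Z^{(i)}_\mu$ be the part of \eqref{Z} with $\bt\in\Z\al_i$.

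\begin{lem}\label{lem Zpoles}
The family $Z^{(i)}_\mu$ has standard poles. Its coefficients are bounded as $y_i\to\infty$.
\end{lem}

\begin{proof}
Write $\ga$ for $\ga_i$, and $z=z^{(m)}$, $I_k(z)=I_k(z;1)$. By the proof of Lemma \ref{lem reg}
with $M=0$, for $k>0$ the function $I_k(z)$ is a finite sum of terms
\[
\mathrm{const}\cdot y_i^{\sum\delta_j\si^j}\Big/\prod_j\big(1-[\pi]^{\si^j(z+\si^j\ga)}\big),
\qquad 0<\delta_j\leq1,\quad 0<\si^1<\si^2<\dots\leq k .
\]
So it vanishes at $y_i=0$ and is bounded at infinity. Its poles are simple. At each of them
$|[\pi]^{z+\si\ga}|=1$ for a unique $\si\geq1$. Fix such a point. The functions $I_l(z)$ with
$l<\si$ and all the functions $I_l(z+2\si\ga)$ are regular there.

The exponents $e'$ of $O_{k-l}(z+2l\ga;Q)$ are $-\si'(z+(2k-N-\si')\ga)$ with
$1\leq\si'\leq k-l$. Hence all the functions $O$ in \eqref{IO} are regular at our point in two
cases: when $Q=1$ and $k>\si$, and when $Q=(x-1)^\si$ and $k=\si$.

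In the first case, \eqref{IO} shows that the residues of $I_k(z)$, $k\geq\si$, satisfy the same
recurrence as $I_{k-\si}(z+2\si\ga)$. So $I_k(z)-I_\si(z)I_{k-\si}(z+2\si\ga)$ is regular.
In the second case $I_l(z;Q)=I_l(z)$, and \eqref{IO} and \eqref{refl} show that
$I_\si(z)-c_\si(z)$ is regular.

Put $j=m-\si$. By \eqref{rhoc}, $t_i^\si c_\si(z)=\varrho(m)/\varrho(j)$. The only factor of
this product that can be singular at our point is $\tGa(z^{(j)})$. It is singular only if
$z^{(j)}=0$ in $\X$. This means that $H=\{(x,\al_i^\vee)=j\}$ is a wall and $y_H=1$.
\end{proof}

A matrix $M=(M_{\mu\nu}(y))_{\mu,\nu\in\sP}$ of meromorphic functions on $(\C^\times)^r$ is
{\it unitriangular} if $M_{\mu\mu}=1$ and $M_{\mu\nu}=0$ for $\mu-\nu\notin\sQ_+$. Let $s_i\in W$
be the simple reflection, and $(s_iy)^\al=y^{s_i\al}$. We call a unitriangular matrix
{\it $i$-symmetric} if
\begin{equation}\label{sym}
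M_{\mu\nu}(y)=\frac{\varrho(\mu)}{\varrho(\nu)}\,M_{s_i\mu,s_i\nu}(s_iy)\qquad\text{for all }\mu,\nu .
\end{equation}
The $i$-symmetric matrices form a group.

\begin{lem}\label{lem Zsym}
The matrix $M$ defined by $Z_\mu=\sum_\nu M_{\mu\nu}Z^{(i)}_\nu$ is $i$-symmetric.
\end{lem}

\begin{proof}
Let $z=\zeta-\mu\ga$ and $Q=\prod_{j\ne i}P_j^{-(\al_j,\al_i^\vee)}$. The degree of $Q$ is
$N=2k_i-(\bt,\al_i^\vee)$. We have
\[
\Phi=\Phi'\cdot w_{\ga_i}(P_i)\,[P_i(0)]^{z_i+\ga_i-1}[P_i,Q]^{-\ga_i},
\]
where $\Phi'$ is the master function of the other colors. By \eqref{IV},
\begin{equation}\label{Mint}
M_{\mu,\mu-\bt}=t^\bt\int_{\prod_{j\ne i}\CD_{k_j}}\Phi'\;V_{k_i}(z_i;Q)\prod_{j\neq i}dP_j .
\end{equation}
Rescale the compact sets in the proof of Lemma \ref{lem reg} and apply Lemma \ref{lem unif}.
This gives $|V_{k_i}(z_i;Q)|\leq C|Q(0)|^{-C}$, locally uniformly in $z_i$ away from the poles.
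So \eqref{Mint} holds for any generic $z_i$, provided that the other $\Re z_j$ are large enough.

Now apply Proposition \ref{prop refl}. If $k_i>N$, both sides of \eqref{sym} vanish. Otherwise
$k_i$ is replaced by $N-k_i$, that is, $\bt$ is replaced by $s_i\bt$. The factor $[Q(0)]^{z_i}$
replaces $z_j$ in $\Phi'$ by $z_{s_i\al_j}$. The remaining factor is
$\varrho(\mu)/\varrho(\mu-\bt)$, by \eqref{rhoc}.
\end{proof}

\section{Proof of Theorem \ref{thm main}}\label{sec proof}

\subsection{Folded paths}\label{sec paths}

Denote $y^{(i)}=(0,\dots,y_i,\dots,0)$. Let $y'$ be $0$ or $y^{(i)}$. Consider linearly
independent elements $v_B$ of a right $\CH$-module such that
\begin{equation}\label{semi}
v_BT_s=\begin{cases}v_{Bs}-b(y'_H)\,v_B,& B<Bs,\\
\theta(y'_H)\,v_{Bs}+\big(1-\tau+b(y'_H)\big)\,v_B,& B>Bs,\end{cases}
\end{equation}
where $H$ is the common wall. For $y'=0$ we can take $v_B=[B]$. By the quadratic relation,
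\eqref{rec} at the point $y'$ is equivalent to \eqref{semi} for $v_B=\Psi_B(y')$.

\begin{lem}\label{lem paths}
Let $\xi\in\sQ_n$ be dominant and nonzero, with $(\xi,\al_i)=0$ if $y'=y^{(i)}$. Fix alcoves
$A,B,C$. Let $a_L$ be the coefficient of $v_B$ in $v_{C-L\xi}\,Y(A-L\xi,A)$. Then $a_L=0$ unless
$B\preceq C$, and
\begin{equation}\label{bound}
|a_L|\leq K\Big(1+\sum_H|b(y_H)|\Big)^K ,
\end{equation}
where the sum is over the walls with $A$ above $H$. The constant $K$ does not depend on $L$, and
depends on $y$ only through $y'$. If $C=A$, then $a_L$ converges locally uniformly away from the
poles, and $a_L=1$ for $B=A$.
\end{lem}

\begin{proof}
The sum in \eqref{bound} converges since $|q|<1$. Choose a generic $x\in A$, and let
$H_1,H_2,\dots$ be the walls met by the ray $x-\R_{>0}\xi$. By periodicity, the times between
consecutive crossings are bounded below. Use the gallery along the segment from $x-L\xi$ to $x$
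and expand by \eqref{semi}. The terms of $a_L$ correspond to the paths from $x_C-L\xi$ to $x_B$
obtained by moving this segment by an element of $W_n$ and folding it at some of the crossings.

The velocity of such a path lies in $W\xi$, and
\[
x_C-x_B=\int_0^L(\xi-\text{velocity})\,dt .
\]
Hence $B\preceq C$. Pairing with $\xi$ shows that the total time during which the velocity differs
from $\xi$ is bounded independently of $L$, and is zero if $B=C$. Call a maximal interval of this
time an excursion. The number of excursions and the number of steps in them are bounded.

A step with velocity $\xi$ before and after it crosses upwards an $\al$-wall with $(\xi,\al)>0$.
It has weight $1$. An excursion that begins at the step corresponding to $H_k$ begins with a fold
of weight $b(y_{H_k})$. Every excursion begins in this way, except possibly one at the start of
the path, and this exception does not occur if $C=A$. The path stays within bounded distance of
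the line, so the numbers $y'_H$ that it meets take finitely many values. Hence the weight of every
step is at most a constant plus $|b(y_{H_k})|$. Given its first step, there is a bounded number of
possibilities for an excursion. Summing over the first steps gives \eqref{bound}, even for the sum
of the absolute values of the terms.

If $C=A$, the terms of $a_L$ are also terms of $a_{L+1}$, and the new terms contain a factor
$b(y_{H_k})$ with $k$ large. This proves convergence.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop psi}]
Each factor $b(y_H)$ occurs once in the product. So everything except \eqref{rec} follows from
Lemma \ref{lem paths} with $y'=0$. Computing $Y(A-L\xi,As)$ along two galleries gives
\[
[A-L\xi]\,Y(A-L\xi,A)\big(T_s+b(y_H)\big)
=\big([As-L\xi]+b(y_{H-L\xi})[A-L\xi]\big)\,Y(As-L\xi,As).
\]
Since $b(y_{H-L\xi})\to0$, formula \eqref{bound} yields \eqref{rec}.
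\end{proof}

Denote $\Psi_B^{(i)}(y)=\Psi_B(y^{(i)})$, and write $\Psi_A=\sum_BS_{A,B}\Psi^{(i)}_B$.

\begin{lem}\label{lem S}
Let $\xi\in\sQ_n$ satisfy $(\xi,\al_i)=0$ and $(\xi,\al_j)>0$ for $j\neq i$. Then $S_{A,B}$ is the
limit of the coefficient of $\Psi^{(i)}_B$ in $\Psi^{(i)}_{A-L\xi}\,Y(A-L\xi,A)$.
\end{lem}

\begin{proof}
For $r=1$ there is nothing to prove. By definition,
$f_{A-L\xi,C-L\xi}(y)=f_{A,C}(yq^{L\xi})$, where $(yq^{L\xi})^\al=y^\al q^{L(\xi,\al)}$. The points
$yq^{L\xi}$ tend to $y^{(i)}$, and $y^{(i)}$ is fixed by this shift. Hence
$S_{A-L\xi,C-L\xi}\to\delta_{A,C}$. Now use $\Psi_A=\Psi_{A-L\xi}\,Y(A-L\xi,A)$ and Lemma
\ref{lem paths} with $y'=y^{(i)}$. Only the finitely many $C$ with $B\preceq C\preceq A$
contribute.
\end{proof}

\subsection{Projection}

Denote $X_\mu=G(A_\mu)^{-1}\pr\Psi_{A_\mu}$. If $\mu_B=\mu$ and $B\ne A_\mu$, then
$B\not\preceq A_\mu$, as one sees by taking $x=\mu-\delta\rho$. So $X_\mu$ is $e^\mu$ plus terms
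$e^{\mu-\bt}$ with $\bt>0$. Set
\[
\tG(B;y)=G(B)\prod_H\frac{1-py_H}{1-y_H}\,,
\]
where the product is over the walls $H$ that contain $\mu_B$ and have $B$ above them.

\begin{lem}\label{lem pr}
For every alcove $B$ we have $\pr\Psi_B=\tG(B;y)\,X_{\mu_B}$.
\end{lem}

\begin{proof}
Suppose that $A<As$ and that their common $\al$-wall $H$ contains $\mu_A$. The roots $\al'>0$
with $s_\al\al'<0$ and $\al'\neq\al$ come in pairs $\al'$, $\al''=-s_\al\al'$. We have
\[
u_{\al''}(As)=u_{\al''}(A)=u_{-\al'}(As)=u_{\al'}(As)^{-1}.
\]
So \eqref{G} gives $G(A)=p^{1/2}u_\al(As)\,G(As)=-p\,G(As)$.

The facet of type $s$ of every alcove $C$ contains $\mu_C$. It follows that
$\pr(vT_s)=-\tau\pr v$ for every $v$. By \eqref{rec},
\[
\pr\Psi_{As}=\big(b(y_H)-\tau\big)\pr\Psi_A=\frac{G(As)}{G(A)}\cdot\frac{1-py_H}{1-y_H}\,\pr\Psi_A .
\]
Apply this along a minimal gallery from $A_{\mu_B}$ to $B$.
\end{proof}

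Fix an $\al_i$-wall $H_0=\{(x,\al_i^\vee)=j\}$, and denote the reflection in it by
$B\mapsto B^*$. Define $y^*$ by $(y^*)^\al=y^\al y_{H_0}^{-(\al,\al_i^\vee)}$. The reflection
reverses the orientation of an $\al_i$-wall $H$, and then $y^*_{H^*}=y_H^{-1}$. It preserves the
orientation of any other wall, and then $y^*_{H^*}=y_H$.

Let $\eta(B)$ be the function that is constant on the strips between consecutive $\al_i$-walls,
equals $1$ on the strip just above $H_0$, and is multiplied by $\theta(y_H)$ when an
$\al_i$-wall $H$ is crossed upwards.

\begin{lem}\label{lem star}
${}$
\begin{itemize}
\item[(i)] The linear map $\Psi^{(i)}_B(y)\mapsto\eta(B)\,\Psi^{(i)}_{B^*}(y^*)$ commutes with all $T_s$.
\item[(ii)] We have
\begin{equation}\label{ratio}
\eta(B)\,\frac{\tG(B^*;y^*)}{\tG(B;y)}=\frac{1-y_{H_0}}{y_{H_0}-\tau}\cdot\frac{\varrho(\mu_B)}{\varrho(j)}\,.
\end{equation}
\end{itemize}
\end{lem}

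\begin{proof}
Part (i) follows from \eqref{semi}, since $\theta(1/u)=\theta(u)$ and $-b(1/u)=1-\tau+b(u)$.

For (ii), let $m=(\mu_B,\al_i^\vee)$ and $h=r_{\al_i}(B)$. Let $B$ lie in the $M$-th strip, the
strip just above $H_0$ having number $0$. Since $s_i$ permutes the positive roots other than
$\al_i$, we have $d(B^*,B)=2M+1$. So $G(B^*)/G(B)=p^Mg_h$. The factors of $\tG$ coming from walls
other than $\al_i$-walls cancel in \eqref{ratio}.

If $0<h<\ell_i$, then $g_h=\tGa(-z^{(m)})$. If $h=\ell_i$, then $\mu_B$ lies on the upper wall $H$
of the strip, and $[\pi]^{z^{(m)}}=y_H$. In this case
$g_h\,(1-p/y_H)/(1-1/y_H)=\tGa(-z^{(m)})$. So for $h>0$ the left side of \eqref{ratio} equals
\begin{equation}\label{lhs}
\eta(B)\,p^M\,\tGa(-z^{(m)}).
\end{equation}
By \eqref{tga},
\begin{equation}\label{gg}
\tau\,\tGa(a)\tGa(-a)=1\ \ \text{($a$ ramified)},\qquad
\tau\,\tGa(a)\tGa(-a)=p\,\theta([\pi]^a)\ \ \text{($a$ unramified)}.
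\end{equation}
Hence \eqref{lhs} satisfies the recurrence \eqref{rho} in $m$. It agrees with the right side of
\eqref{ratio} at $m=j+1$, because $\tau\tGa(z^{(j)})=(y_{H_0}-\tau)/(1-y_{H_0})$.

Finally, if $h=0$, the left side of \eqref{ratio} is $\eta(B)p^{M+1}/\tGa(z^{(m)})$. By
\eqref{gg} this equals the value \eqref{lhs} for the strip below.
\end{proof}

\subsection{Rank one}

Denote $X^{(i)}_\mu(y)=X_\mu(y^{(i)})$.

\begin{lem}\label{lem one}
We have $Z^{(i)}_\mu=X^{(i)}_\mu$.
\end{lem}

\begin{proof}
Consider the point $y_{H_0}=1$, where $y^*=y$. If $B$ is below $H_0$, then $\Psi^{(i)}_B$ is
regular there. If $B$ is above $H_0$, we claim that
\[
(1-y_{H_0})\,\Psi^{(i)}_B\big|_{y_{H_0}=1}=(1-\tau)\,\eta(B)\,\Psi^{(i)}_{B^*} .
\]
For an alcove with a facet on $H_0$ this follows from \eqref{rec}. Any $B$ above $H_0$ is reached
from such an alcove by crossing other walls upwards. At each crossing both sides are multiplied by
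the same factor $T_s+b(y^{(i)}_H)$, by \eqref{rec} and Lemma \ref{lem star}(i). This proves the
claim.

Take $B=A_\mu$ and apply $\pr$. By Lemma \ref{lem pr} and \eqref{ratio}, the family $X^{(i)}_\mu$
has standard poles. By \eqref{bound}, its coefficients grow at most like a power of $L$ on the
circles $|y_i|=q^{-L-1/2}$.

Now use Lemma \ref{lem Zpoles} and induction on $\bt$, for all $\mu$ at once. By condition (c) of
Section \ref{sec two}, the coefficient of $e^{\mu-\bt}$ in $Z^{(i)}_\mu-X^{(i)}_\mu$ is an entire
function of $y_i$. It is $o(|y_i|)$ on these circles and vanishes at $0$. So it is zero.
\end{proof}

\subsection{End of the proof}

Define a matrix $M'$ by $X_\mu=\sum_\nu M'_{\mu\nu}X^{(i)}_\nu$. By Lemma \ref{lem pr}, for any
alcove $A$ with $\mu_A=\mu$,
\[
M'_{\mu\nu}(y)=\sum_{B:\ \mu_B=\nu}S_{A,B}(y)\,\frac{\tG(B;y^{(i)})}{\tG(A;y)}\,.
\]
Take $j=0$ in Lemma \ref{lem star}, so that $B^*=s_iB$ and $y^*=s_iy$. The gallery in Lemma
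\ref{lem S} crosses no $\al_i$-walls. So the element $Y(A-L\xi,A)$ does not change when $A,y$ are
replaced by $s_iA,s_iy$. By Lemma \ref{lem star}(i),
\[
S_{A,B}(y)\,\eta(B)=\eta(A)\,S_{s_iA,s_iB}(s_iy).
\]
Together with \eqref{ratio}, this shows that $M'$ is $i$-symmetric.

Write $Z_\mu=\sum_\nu D_{\mu\nu}X_\nu$. The matrix $D$ is unitriangular. By Lemma \ref{lem one},
$D=M(M')^{-1}$, where $M$ is the matrix of Lemma \ref{lem Zsym}. Hence $D$ is $i$-symmetric for
every $i$. If $D_{\mu\nu}\ne0$, then $D_{w\mu,w\nu}\neq0$ for all $w\in W$. For the longest
element $w_0$ this gives $\mu-\nu\in\sQ_+\cap w_0\sQ_+=\{0\}$. So $D$ is the identity matrix, and
Theorem \ref{thm main} is proved.

\section{Applications}

\subsection{Linkage and dynamical equations}

\begin{cor}
${}$
\begin{itemize}
\item[(i)] $I_\bt(\zeta-\mu\ga)=0$ unless $\mu-\bt\in W_n\mu$.
\item[(ii)] The poles of $I_\bt(\zeta-\mu\ga)$ in $y$ are simple. They lie on the divisors
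$y^\al=q^m$, where $\al$ is a positive root, $m\in\ell_\al\Z$ and $m<(\mu,\al)$.
\item[(iii)] Let $\mu$ lie inside an alcove $A$, and let $\mu-\bt=\mu_B$. Then
$t^\bt I_\bt(\zeta-\mu\ga)\,G(A)/G(B)$ depends only on $A,B$ and $p,q,y$. It does not depend on
the position of $\mu$ in $A$, on the character $\chi$ of order $n$, or on the field $F$.
\item[(iv)] Let $\mu$ lie inside $A$. Transfer the action of $\CH$ by $\pr$ to series supported on
$W_n\mu$. Then for every dominant $\nu\in\sQ_n$,
\[
G(A+\nu)\,Z_{\mu+\nu}=G(A)\,Z_\mu\,Y(A,A+\nu).
\]
\end{itemize}
\end{cor}

All four statements follow from Theorem \ref{thm main} and Proposition \ref{prop psi}.
Part (iv) is a first order system relating the integrals at $z-\nu\ga$ to the integrals at $z$.
It is the $p$-adic counterpart of the dynamical difference equations of \cite{TV}. In part (ii),
note that Lemma \ref{lem reg} allows a pole for every $0<\si\leq\bt$. Only multiples of roots
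actually give poles.

\subsection{Macdonald polynomials}

Let $\zeta_i=1$ for all $i$, so that $y_i=\tau$, and let $\mu=\la+\rho$. Then the exponent of
$P_i(0)$ in \eqref{master} is $-(\la,\al_i)\ga$. This is the usual master function with the weight
$\la$ at the origin. The integrals converge for small $\eps$.

Let $A_+$ be the dominant alcove with vertex $0$. For a dominant alcove $A$, define
\[
\mathbf 1=\sum_{w\in W}\tau^{l(w)}[wA_+],\qquad E_A=\mathbf 1\,Y(A_+,A)\big|_{y_i=\tau}\,.
\]
The submodule $\mathbf 1\CH$ is induced from the character $T_s\mapsto1$ of the finite Hecke
algebra. It is the polynomial representation, written as a right module. With $t=p$ and
$T^\vee_s=t^{1/2}T_s$ we have
\[
t^{1/2}\big(T_s+b(y_H)\big)=T_s^\vee+\frac{t^{-1/2}(1-t)}{1-q^mt^{|\al|}}\,,\qquad H=\{(x,\al)=m\},
\]
where $|\al|$ is the height of $\al$. So the definition of $E_A$ is Cherednik's formula for a
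{\it nonsymmetric Macdonald polynomial}, up to normalization; see \cite{C} and
\cite[Section 3]{RY}. For simply laced $\mathfrak g$ its parameters are $q^n$ and $t=p$.

\begin{thm}\label{thm mac}
Let $y_i=\tau$ for all $i$. There is a series $f=1+\sum f_\nu e^{-\nu}$, the sum over nonzero
$\nu\in\sQ_n\cap\sQ_+$, such that for every dominant weight $\la$,
\[
Z_{\la+\rho}=f\cdot\frac{\pr E_A}{G(A)}\,,\qquad A=A_{\la+\rho}\,.
\]
\end{thm}

\begin{proof}
Let $A_-=w_0A_+$ and $Y_0=Y(A_-,A_+)$. Let $s$ be a generator of the finite Weyl group. A minimal
gallery from $A_-$ to $A_+$ may begin with the facet of type $s$. The first wall then has
$y_H=\tau$, and $b(\tau)=\tau$. Since $T_s(T_s+\tau)=T_s+\tau$, we get $T_sY_0=Y_0$. So $Y_0$ is
the symmetrizer of the finite Hecke algebra, and $[A_-]Y_0=\mathbf 1$.

Every basis vector has the form $[B]=[A_--\nu]\,T_w$, with $\nu\in\sQ_n$ and $w$ in the finite
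Weyl group. Therefore $\Psi_{A_+}=\Psi_{A_-}Y_0$ is a linear combination of translates of
$\mathbf 1$ by vectors $-\nu$ with $\nu\in\sQ_n\cap\sQ_+$. The coefficient at $\nu=0$ is $1$.
Translations commute with $\CH$. So $\Psi_A=\Psi_{A_+}Y(A_+,A)$ is the same combination of
translates of $E_A$. By \eqref{G}, the map $\pr$ turns the translation by $-\nu$ into
multiplication by $e^{-\nu}\prod_{\al>0}p^{(\nu,\al)/2\ell_\al}$. This does not depend on the
orbit. It remains to apply Theorem \ref{thm main}.
\end{proof}

If $\la+\rho$ lies on no wall, then $\pr$ is injective. In that case the coefficients of
$Z_{\la+\rho}/f$ are the coefficients of $E_A$ in the basis of alcoves, multiplied by Gauss sums.

\subsection{Multiple Dirichlet series}\label{sec mds}

Let $x_1,\dots,x_m\in\CO$ be distinct modulo $\pi$, and let $\la_1,\dots,\la_m$ be dominant
weights. Replace $[P_i(0)]^{z_i+\ga_i-1}$ in \eqref{master} by
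$\prod_j[P_i(x_j)]^{-(\la_j,\al_i)\ga}$. We integrate over polynomials with coefficients in $\CO$.

Fix the reductions $\bar P_i=\prod_{\mathfrak p}\mathfrak p^{k_{i,\mathfrak p}}$, where
$\mathfrak p$ runs over the monic irreducible polynomials over $\mathbf k$. Set
$\bt_{\mathfrak p}=\sum_ik_{i,\mathfrak p}\al_i$. Set $\la_{\mathfrak p}=\la_j$ if
$\mathfrak p=x-\bar x_j$, and $\la_{\mathfrak p}=0$ otherwise. By Hensel's lemma, the integral over
the tuples with this reduction equals
\[
\prod_{\mathfrak p}I^{\mathfrak p}_{\bt_{\mathfrak p}}\,
[\Disc\mathfrak p]^{\frac12(\bt_{\mathfrak p},\bt_{\mathfrak p})\chi}
\prod_{\{\mathfrak p,\mathfrak p'\}}
[\mathfrak p,\mathfrak p']^{\left((\bt_{\mathfrak p},\bt_{\mathfrak p'})
-(\la_{\mathfrak p},\bt_{\mathfrak p'})-(\la_{\mathfrak p'},\bt_{\mathfrak p})\right)\chi}.
\]
The second product is over pairs of distinct primes. Here $I^{\mathfrak p}_\bt$ is the local
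integral of weight $\la_{\mathfrak p}$ over the unramified extension of degree $\deg\mathfrak p$,
with exponent $\ga\circ\Nm$. So Theorem \ref{thm main} reduces the integrals with several marked
points to finite character sums. They have the twisted multiplicative form of the coefficients of
Weyl group multiple Dirichlet series \cite{CG,SW}.

For example, let $\mathfrak g=\mathfrak{sl}_2$ and $m=(\la+\rho,\al)$. As $q\to\infty$, the
factors of $Y(A_+,A)$ tend to $T_s$, and
\[
\frac{\pr E_A}{G(A)}\ \longrightarrow\
e^{\la+\rho}\Big(1+(1-\tau)\sum_{0<k<m,\ n|k}e^{-k\al}+\tau g_m\,e^{-m\al}\Big).
\]
This is the local factor of Kubota's Dirichlet series, that is, the metaplectic Whittaker function
of rank one.

\subsection{Hooks}

Let $\omega$ be a dominant weight and let $z:\sQ\to\X$ be generic. For $\nu=\omega-\bt$, define the
{\it vertex integral} over all monic polynomials with coefficients in $F$,
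\[
V_\nu(z)=\rint\Phi(\bP;z)\prod_i[P_i(1)]^{-(\omega,\al_i)\ga}\,d\bP .
\]
Set $V_\nu=0$ if $\omega-\nu\notin\sQ_+$.

\begin{thm}\label{thm hook}
We have $V_\nu=0$ unless $\nu$ is a weight of the irreducible $\mathfrak g$-module with highest
weight $\omega$. For $\nu\in W\omega$,
\[
V_\nu(z)=\prod_{\al>0,\ (\nu,\al)<0}\ \prod_{j=1}^{-(\nu,\al^\vee)}
\Gamma(z_\al+j\ga_\al)\,\Gamma\big(-z_\al-(j-1)\ga_\al\big).
\]
\end{thm}

\begin{proof}
By Lemma \ref{lem reg}(ii) we may integrate first over $P_i$. Apply Proposition \ref{prop refl}
with $\ga_i$ in place of $\ga$ and with
$Q=(x-1)^{(\omega,\al_i^\vee)}\prod_{j\neq i}P_j^{-(\al_j,\al_i^\vee)}$. As in the proof of Lemma
\ref{lem Zsym}, we obtain
\[
V_\nu(z)=c_{-(\nu,\al_i^\vee)}(z_i)\,V_{s_i\nu}(z\circ s_i).
\]
So the set of $\nu$ with $V_\nu\neq0$ is $W$-invariant and lies in $\omega-\sQ_+$. This proves the
first statement. The second follows from $V_\omega=1$ by induction on the number of positive roots
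with $(\nu,\al)<0$, since $s_i$ permutes the positive roots other than $\al_i$.
\end{proof}

Let $\mathfrak g$ be of type $A$, let $\omega$ be a fundamental weight, and let $\nu$ be the weight
of a Young diagram $\la$. The positive roots with $(\nu,\al)<0$ correspond to the boxes of $\la$.
The root of a box is the sum of the simple roots that label the boxes of its hook. Put
$h(\square)=\ga+\sum z_i$, where the sum is over the labels of the hook. Then
\[
V_\nu(z)=\prod_{\square\in\la}\Gamma\big(h(\square)\big)\,\Gamma\big(\ga-h(\square)\big).
\]
Our $\ga$ and $z_i$ correspond to $1/\kappa$ and $z_i/\kappa$ in \cite{FSTV}. So $h(\square)$
corresponds to their hook-weight divided by $\kappa$.

\begin{rem}
Over $\R$, gamma-product evaluations in multiplicity one were conjectured by Mukhin and Varchenko
\cite{MV}; see \cite{W} for type $A$. Theorem \ref{thm hook} is the $p$-adic statement for
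extremal weights.
\end{rem}

\end{document}
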